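\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{bdt}{Beaded Decomposition Theorem}
\newtheorem*{thmA}{Theorem A}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\gep{{\rm GEP}}
\def\pep{{\rm $\Psi$EP}}
\def\cE{\mathcal E}
\def\lev{\operatorname{lev}}

\begin{document}

\title[A short proof of the beaded decomposition]
{Free-group automorphisms and a short proof of the beaded decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Beaded Decomposition Theorem of Bridson and Groves describes the paths
that arise from an edge when one repeatedly applies an improved relative
train track map and passes to subpaths. We give a short proof, which
applies to every such map and uses only its defining properties and
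standard facts about exponential strata. The main step is to show that a
sequence of such paths can grow without acquiring a hard splitting only by
becoming a sequence of growing exceptional paths. K\"onig's lemma then
supplies the uniform bound.
\end{abstract}

\maketitle

When a positive automorphism of a free group is realized on the rose, the
iterated images of an edge can be cut at any vertex, and the two sides will
never interact. A general automorphism has no representative as good as
this. In the course of proving that free-by-cyclic groups satisfy a
quadratic isoperimetric inequality \cite{BGmem}, Bridson and Groves
\cite{BG} found a substitute. For the improved relative train track maps of
Bestvina, Feighn and Handel \cite{BFH}, the relevant paths can be cut into
non-interacting \emph{beads}, and a bead is either short or of a very
explicit form. The purpose of this article is to prove their theorem more
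simply.

We recall the vocabulary of \cite{BG}. Let $f:G\to G$ be an improved
relative train track map, and write $f_\#(\sigma)$ for the path obtained by
tightening $f(\sigma)$. A decomposition of an edge-path into edge-paths is
a \emph{hard splitting}, written $\sigma_1\odot\cdots\odot\sigma_n$, if for
every $k$, and in whatever order one tightens
$f^k(\sigma_1)\cdots f^k(\sigma_n)$, no edge of one term cancels with an
edge of another. A non-trivial edge-path that has no hard splitting with
two non-trivial terms is \emph{h-indivisible}. The
\emph{$r$-monochromatic} paths form the smallest collection that contains
the edges and contains, along with $\sigma$, every sub edge-path of
$f^r_\#(\sigma)$.

A non-trivial path $\tau$ is \emph{Nielsen} if $f_\#(\tau)=\tau$. Suppose
that $\tau$ is Nielsen and that $E,E'$ are parabolic edges with
\[
 f(E)=E\odot\tau^a,\qquad f(E')=E'\odot\tau^b,\qquad 0<a<b .
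\]
The paths $E\bar\tau^p\bar E'$ with $p\ge1$, and their reverses, are the
\emph{growing exceptional paths} (\gep s). The proper initial sub
edge-paths of the $E\bar\tau^p\bar E'$, and their reverses, are the
\emph{pseudo-exceptional paths} (\pep s). A \emph{$(J,f)$-atom} is an
h-indivisible $1$-monochromatic path of length at most $J$. An edge-path is
\emph{$(J,f)$-beaded} if it has a hard splitting into \gep s, \pep s,
$(J,f)$-atoms and indivisible Nielsen paths of length at most $J$.

\begin{bdt}[Bridson--Groves]
Given $\phi\in{\rm Out}(F_n)$, one can find positive integers $k,r,J$ and
an improved relative train track map $f:G\to G$ representing $\phi^k$ such
that all $r$-monochromatic paths in $G$ are $(J,f)$-beaded.
\end{bdt}

We deduce this from the following finiteness statement, which also yields
the version for a prescribed map \cite[Theorem 3.2]{BG}.

\begin{thmA}
Let $f$ be any improved relative train track map. If $r$ is sufficiently
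large, then all but finitely many h-indivisible $r$-monochromatic paths are
\gep s or \pep s.
\end{thmA}

The proof in \cite{BG} is quantitative. It bounds the time that a path
needs in order to split while its ends are being nibbled away, and then
follows the history of each edge down through the strata. It rests on a
hard-splitting version of the main property of parabolic strata, for which
the reader is referred to the proof of \cite[Lemma 5.5.1]{BFH}. Bridson and
Groves point out in \cite{BGmem} that the theorem is considerably easier if
one has the completely split train track maps of Feighn and Handel
\cite{FH}. For those maps, however, the splitting of the images of edges is
an axiom, and the work lies in constructing a new representative that
satisfies it.

We keep the given representative, and we do not ask how long a path takes
to split. If Theorem A failed, K\"onig's lemma would produce a single
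sequence of h-indivisible paths, each contained in the image of the
previous one, whose lengths tend to infinity and which avoids the \gep s.
In Section \ref{s:grow} we show that there is no such sequence. Paths of
bounded length play no part in that argument, and most of the cases in
\cite{BG} disappear with them. The descendants of the \gep s themselves are
examined in Section \ref{s:gep}, which is the only place where $r$ has to
be large. We obtain no formula for $J$, and we do not discuss the
refinements in \cite[Section 8]{BG}.

Nothing proved in \cite{BG} or \cite{FH} is assumed, but some ideas are
borrowed. The list of Nielsen paths in Lemma \ref{l:prime} appears in
\cite[Section 1]{BG}, and the splitting in Lemma \ref{l:nibble} is modelled
on \cite[Lemma 5.1]{BG}. Feighn and Handel also detect hard splittings by
looking at untightened images in the universal cover
\cite[Section 4.2]{FH}. The counting of illegal turns and the ray of a
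parabolic edge are standard tools from \cite{BH,BFH}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Improved relative train track maps}\label{s:tt}

In this section we fix notation and list the results that we quote.

\subsection{Paths, walks and strata}
Throughout, $f:G\to G$ is a homotopy equivalence of a finite graph that
sends vertices to vertices and edges to non-trivial edge-paths. Paths are
tight, \emph{edge-paths} are paths whose endpoints are vertices, and
$|\sigma|$ is the number of edges in $\sigma$.

We work in the universal cover $T$ of $G$, using the same letter for a path
and a chosen lift of it. The letter $h$ always denotes a lift of $f$. We
write $h^k(\sigma)$ for the \emph{untightened} image of $\sigma$, regarded
either as a walk or as the subtree that this walk covers, and
$h^k_\#(\sigma)$ for the geodesic with the same endpoints. An edge that the
walk crosses exactly once lies on this geodesic. A decomposition
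$\sigma=\sigma_1\cdots\sigma_n$, not necessarily at vertices, is a
\emph{splitting} if $h^k_\#(\sigma)$ is the concatenation of the
$h^k_\#(\sigma_j)$ for every $k$. Thus $\sigma$ splits at a point $x$ if
and only if $h^k(x)\in h^k_\#(\sigma)$ for all $k$.

There is an $f$-invariant filtration
$\emptyset=G_0\subset\cdots\subset G_\omega=G$, and the \emph{stratum} $H_t$
is the closure of $G_t\smallsetminus G_{t-1}$. The \emph{weight} of a path
is the least $t$ such that all of its edges lie in $G_t$. Either
$f(H_t)\subset G_{t-1}$ and $H_t$ is a \emph{zero stratum}, or the
transition matrix of $H_t$ is irreducible, with Perron--Frobenius
eigenvalue $\lambda$. The stratum is \emph{exponential} if $\lambda>1$ and
\emph{parabolic} if $\lambda=1$. As usual, $f$ is taken to be expanding on
the exponential strata, so it has finitely many fixed points in each of
them. A turn is \emph{illegal} if some iterate of $f$ identifies its two
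directions.

\subsection{The results of Bestvina, Feighn and Handel}
By \cite[Theorem 5.1.5]{BFH}, every element of ${\rm Out}(F_n)$ has a
positive power that is represented by an improved relative train track map.
\emph{From now on $f$ is such a map.} We need five of its properties.

In the first three, $H_t$ is exponential, paths lie in $G_t$, and only
turns with both directions in $H_t$ are counted. A path with no such
illegal turn is called \emph{legal}.

\begin{enumerate}
\item[(T1)] The image of an edge of $H_t$ is legal, and it begins and ends
in $H_t$. A legal path splits into (possibly partial) edges of $H_t$ and
maximal subpaths in $G_{t-1}$. Its image tightens to a legal path, and no
edge of $H_t$ is cancelled in the process \cite[Lemma 5.8]{BH}.
\item[(T2)] There is a finite set $P_t$ of paths, each of which begins and
ends in $H_t$ and has exactly one illegal turn, as do all of its tightened
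images. If the number of illegal turns in $f^k_\#(\sigma)$ is the same for
all $k\ge0$, then $\sigma$ splits into legal paths and members of $P_t$
\cite[Lemmas 4.2.5, 4.2.6]{BFH}.
\item[(T3)] Up to reversal, at most one Nielsen path of weight $t$ is
\emph{indivisible}, that is, not a concatenation of two Nielsen paths. Its
endpoints need not be vertices. It begins and ends in $H_t$ and has exactly
one illegal turn \cite[Theorem 5.1.5, eg-(i)]{BFH}, \cite[Lemma 5.11]{BH}.
\end{enumerate}

In the other two, which are items ne-(i) to ne-(iii) of
\cite[Theorem 5.1.5]{BFH}, $H_t$ is parabolic.

\begin{enumerate}
\item[(T4)] $H_t$ is a single edge $E_t$, and $f(E_t)$ splits as $E_t$
followed by a (possibly trivial) loop in $G_{t-1}$ that is based at a fixed
vertex. We call this loop the \emph{suffix} of $E_t$.
\end{enumerate}

The paths $E_t\gamma$, $\gamma\bar E_t$ and $E_t\gamma\bar E_t$, with
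$\gamma$ in $G_{t-1}$, are called \emph{basic}. A path $E\tau^p\bar E'$,
with $p\in\mathbb Z$, is \emph{exceptional} if $\tau$ is a closed Nielsen
path and $E,E'$ are parabolic edges whose suffixes are $\tau^a,\tau^b$ with
$a,b>0$. (As in \cite{BG}, $\tau$ is allowed to be divisible.)

\begin{enumerate}
\item[(T5)] Let $\sigma$ be a basic path of weight $t$ that does not split
into two such paths, nor into one such path and a path in $G_{t-1}$. Then
some $f^k_\#(\sigma)$ either is an exceptional path of weight $t$, or has a
splitting in which one piece is $E_t$ or $\bar E_t$.
\end{enumerate}

\begin{lemma}\label{l:basic}
If $\sigma$ is any basic path of weight $t$, then some $f^k_\#(\sigma)$ has
a splitting, possibly with only one piece, in which a piece is $E_t$,
$\bar E_t$ or an exceptional path of weight $t$.
\end{lemma}

\begin{proof}
We may suppose that $\sigma$ is $E_t\gamma$ or $E_t\gamma\bar E_t$. The
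points of $\gamma$ at which $\sigma$ splits form a closed set. Let
$\sigma'$ be the initial segment of $\sigma$ that ends at the first of
them, or $\sigma$ itself if there are none. Wherever $\sigma'$ splits, so
does $\sigma$. Hence either $\sigma'=E_t$ or (T5) applies to $\sigma'$.
\end{proof}

\begin{lemma}\label{l:suffix}
Let $E$ be a parabolic edge with non-trivial suffix $u$, and put
$u_j=f^j_\#(u)$. Then $f^j_\#(E)=Eu_0\cdots u_{j-1}$, and all of the $u_j$
have the same weight.
\end{lemma}

\begin{proof}
The formula follows from (T4). Let $v$ be the basepoint of $u$, suppose
that $u_j$ lies in $G_s$, and let $A$ be the component of $G_s$ containing
$v$. The automorphism $f_*$ of $\pi_1(G,v)$ maps the free factor
$\pi_1(A,v)$ into itself. The image is a free factor of $\pi_1(A,v)$ of
full rank, so it is all of $\pi_1(A,v)$. Therefore $u$ lies in $A$.
\end{proof}

In particular, the powers of the path $\tau$ in an exceptional path are
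tight, and
\begin{equation}\label{e:exc}
 f_\#(E\tau^p\bar E')=E\tau^{p+a-b}\bar E'.
\end{equation}

\section{Hard splittings}\label{s:hard}

We first recast hard splitting as a condition on pairs of edges, and then
give a way of verifying it.

\subsection{Collisions and cuts}

\begin{definition}
Two edges $e,e'$ of $T$ \emph{collide} if the subtrees $h^k(e)$ and
$h^k(e')$ have an edge in common for some $k\ge0$. A vertex of an edge-path
is a \emph{cut} if no edge of the path before it collides with an edge
after it.
\end{definition}

These notions do not depend on the choice of $h$.

\begin{lemma}\label{l:cut}
Let $\sigma$ be an edge-path.
\begin{enumerate}
\item A decomposition of $\sigma$ into edge-paths is a hard splitting if
and only if it is made at cuts.
\item Dividing $\sigma$ at all of its cuts gives a hard splitting into
h-indivisible paths, called the \emph{factors} of $\sigma$. Each
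h-indivisible subpath of $f^k_\#(\sigma)$ lies in $f^k_\#(\delta)$ for some
factor $\delta$.
\item Let $e$ be an oriented edge of $\sigma$ or $\bar\sigma$. If for every
$k$ the walk $h^k(\sigma)$ crosses the first edge of $h^k(e)$ only once,
then the initial vertex of $e$ is a cut.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Edges that cancel in a tightening are two crossings of one edge of $T$,
so nothing cancels across a cut. Conversely, let $\sigma=\sigma_1\sigma_2$
and suppose that the subtrees $h^k(\sigma_1)$ and $h^k(\sigma_2)$ share an
edge. Both contain the point where the two walks join, so they share an
edge at that point. The last crossing of this edge by the first walk and
the first crossing by the second are separated by a loop in $T$, and they
cancel if that loop is tightened first.

(2) Colliding edges of $\sigma$ lie in the same factor, so a cut of a
factor is a cut of $\sigma$. The path $h^k_\#(\sigma)$ is the concatenation
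of the paths $h^k_\#(\delta)\subset h^k(\delta)$, and edges from two
different ones cannot collide.

(3) Write $\sigma=\sigma_1e\sigma_2$, reversing $\sigma$ if necessary. The
walk $h^k(e\sigma_2)$ begins by crossing the edge in question and never
comes back, while $h^k(\sigma_1)$ stays on the near side of that edge.
\end{proof}

\subsection{Counting illegal turns}\label{ss:count}
Fix a stratum $H_t$ that is not a zero stratum, and call the edges of $T$
that lie over it \emph{top edges}. For an edge-path $\sigma$ in $G_t$, let
$\iota(\sigma)$ be the number of its illegal turns in $H_t$. If $H_t$ is
parabolic, we put $\iota(\sigma)=0$ and call every path in $G_t$ legal. In
both cases:
\begin{equation}\label{e:legal}
\parbox{0.82\textwidth}{if $\sigma$ is legal, then $h^k_\#(\sigma)$ is legal
and the walk $h^k(\sigma)$ crosses no top edge twice.}
\end{equation}
In the exponential case this follows from (T1). In the parabolic case it
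holds because the image of a lift of $E_t$ contains just one top edge, and
distinct lifts give distinct top edges since $f_*$ is injective.

Use a Perron--Frobenius eigenvector to give the edges of $H_t$ positive
lengths, and give lower edges length zero. The resulting length function
$\ell$ satisfies $\ell(f^k_\#(\sigma))\le\lambda^k\ell(\sigma)$, with
equality if $\sigma$ is legal.

\begin{lemma}\label{l:count}
Let $\sigma$ and $\rho$ be edge-paths in $T$ of weight $t$, and suppose
that $h^k(\sigma)$ crosses every top edge of $\rho$. Then
$\iota(\rho)\le\iota(\sigma)$. If equality holds, then each top edge of
$\rho$ is crossed exactly once by $h^k(\sigma)$, and so lies in
$h^k_\#(\sigma)$.
\end{lemma}

\begin{proof}
Divide $\sigma$ and $\rho$ at their illegal turns into legal segments. If
$\alpha$ is a segment of $\sigma$, then by \eqref{e:legal} the top edges
crossed by $h^k(\alpha)$ are crossed once each and lie on the legal
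geodesic $h^k_\#(\alpha)$. This geodesic can overlap at most one segment of
$\rho$. Each of the $\iota(\rho)+1$ segments of $\rho$ contains a top edge,
so it is overlapped by at least one of these $\iota(\sigma)+1$ geodesics.
If the two numbers agree, it is overlapped by exactly one.
\end{proof}

Call $\sigma$ \emph{stable} if $\iota(f^k_\#(\sigma))=\iota(\sigma)$ for
all $k$. By the lemma, $f^N_\#(\sigma)$ is stable for all large $N$. An
oriented edge $e$ of $\sigma$ or $\bar\sigma$ is \emph{persistent} in
$\sigma$ if, for every $k\geq 0$, the first edge $e_k$ of $h^k(e)$ is a top
edge that lies in $h^k_\#(\sigma)$.

\begin{lemma}\label{l:persist}
Let $\sigma$ be a stable edge-path of weight $t$.
\begin{enumerate}
\item If $e$ is persistent, then $h^k(\sigma)$ crosses $e_k$ exactly once.
\item If $H_t$ is parabolic, then each lift of $E_t$ in $\sigma$ or
$\bar\sigma$ is persistent. If $H_t$ is exponential, then the first top
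edge of $\sigma$ is persistent.
\item If $H_t$ is exponential and no persistent edge starts at an interior
vertex of $\sigma$, then $|\sigma|\le 1+C\iota(\sigma)$, where $C$ depends
only on $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $\rho=h^k_\#(\sigma)$ in Lemma \ref{l:count}. The parabolic
case of (2) follows from \eqref{e:legal}.

Suppose that $H_t$ is exponential. By (T2) and (T1), $\sigma$ splits into
members of $P_t$, (possibly partial) edges of $H_t$, and paths in
$G_{t-1}$, no two of the last kind being adjacent. If $\delta$ is a piece
of one of the first two kinds, then $h^k_\#(\delta)$ begins and ends with
the images of the end directions of $\delta$. (For $\delta\in P_t$, the
image of neither legal half can be cancelled completely, because
$h^k_\#(\delta)$ is not legal.) So if such a piece has a vertex as an
endpoint, then the edge leading from that vertex into the piece is
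persistent. This proves (2). It also shows that, under the hypothesis of
(3), two pieces never meet at a vertex. There is then no piece in
$G_{t-1}$, and every interior vertex of $\sigma$ lies inside a piece from
the finite set $P_t$. There are at most $\iota(\sigma)$ such pieces.
\end{proof}

\section{The nibbled futures of GEPs}\label{s:gep}

Our aim in this section is to show that, for large $r$, applying $f^r_\#$
to the \gep s and \pep s produces only finitely many h-indivisible subpaths
of any other kind.

\subsection{Nielsen paths}
Let $\rho$ be a Nielsen edge-path in $T$, and let $h$ be the lift that
fixes its endpoints. We call $\rho$ \emph{prime} if $h$ fixes no other
vertex of $\rho$. Every Nielsen edge-path is a concatenation of prime ones.
The \emph{trace} of $\rho$ is the subtree
$Y(\rho)=\bigcup_{k\ge0}h^k(\rho)$. Any lift of $f$ maps $Y(\rho)$ into the
trace of the tightened image of $\rho$.

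\begin{lemma}\label{l:prime}
A prime Nielsen path $\rho$ is one of the following:
\begin{enumerate}
\item[(a)] a single edge with $f(\rho)=\rho$;
\item[(b)] an exceptional path whose two end edges have the same suffix;
\item[(c)] a path of exponential weight that begins and ends with top edges
and has $\iota(\rho)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be the weight of $\rho$; clearly $H_t$ is not a zero stratum.
Suppose that it is parabolic. By \eqref{e:legal}, each lift of $E_t$ in
$\rho$ or $\bar\rho$ is the first edge of its own image, so its initial
vertex is fixed. Hence $\rho$ is basic. By Lemma \ref{l:basic}, some
splitting of $\rho$ has a piece $\delta$ of weight $t$ that is an edge or
an exceptional path. The paths $f^k_\#(\delta)$ have bounded length, so
$\delta$ is of type (a) or (b), by Lemma \ref{l:suffix} and \eqref{e:exc}.
Thus $\delta$ is Nielsen. One of its endpoints is fixed by $h$, hence both
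are, and $\delta=\rho$.

If $H_t$ is exponential, divide $\rho$ at all the fixed points of $h$. Each
piece of weight $t$ is a copy of the path $\rho_t$ of (T3) or of its
reverse. Suppose that $\rho_t$ has an endpoint $x$ inside an edge. Since
$\rho$ cannot stop there, a second copy leaves $x$ in the opposite
direction. Then both ends of $\rho_t$ are at $x$, and every copy is
followed by another, which is absurd. So the endpoints of $\rho_t$ are
vertices, and $\rho$ is $\rho_t$ or its reverse.
\end{proof}

\begin{lemma}\label{l:trace}
If a path in $T$ is a concatenation of Nielsen edge-paths, then no two of
their traces have an edge in common.
\end{lemma}

\begin{proof}
We may assume that the terms are prime. For a prime path $\rho$, the walk
$h^k(\rho)$ begins with the first edge of $\rho$, ends with the last, and
crosses each of them only once. This is clear in case (a). In case (b) the
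rest of the walk has lower weight than either end edge. In case (c) it
follows from Lemma \ref{l:persist}(1),(2), applied to $\rho$ and
$\bar\rho$. Hence $Y(\rho)$ lies in the closure of the component of
$T\smallsetminus\partial\rho$ that contains the interior of $\rho$. For
distinct terms these components are disjoint.
\end{proof}

Now let $E$ be a parabolic edge with suffix $\tau^a$, where $\tau$ is a
closed Nielsen path and $a>0$. Lift $E$, and let $h$ fix its initial
vertex. Let $Y_j$ $(j\in\mathbb Z)$ be the traces of the consecutive lifts
of $\tau$ along a line, where the lift numbered $0$ starts at the terminal
vertex of $E$. Then
\begin{equation}\label{e:comb}
 h(Y_j)\subset Y_{j+a},\qquad
 h^l(E)\subset E\cup Y_0\cup\cdots\cup Y_{la-1}.
\end{equation}
The $Y_j$ have no edges in common and have lower weight than $E$, so
\begin{equation}\label{e:linear}
 E\tau^p=E\odot\tau\odot\cdots\odot\tau\qquad(p\ge1).
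\end{equation}
In particular, the hardness required in the definition of a \gep\ is
automatic.

\subsection{Nibbling}

\begin{lemma}\label{l:nibble}
Let $\rho$ be a Nielsen edge-path in $T$ whose endpoints are fixed by $h$,
and let $\eta$ be an initial sub edge-path of $\rho$. For all large $r$ we
can write $h^r_\#(\eta)=\eta'\odot\xi$, with either term possibly trivial,
where $\eta'$ is an initial sub edge-path of $\rho$ and
\[
 h^l(\xi)\text{ and }h^s(\rho)\text{ have no common edge whenever }
 l\ge s+r.
\]
\end{lemma}

\begin{proof}
If $\eta$ ends at a fixed vertex, take $\xi$ to be trivial. Otherwise,
Lemma \ref{l:trace} allows us to replace $\rho$ by the prime term inside
which $\eta$ ends. This term is of type (b) or (c). Let $\eta'$ be its
first edge $e$. The walk $h^r(\eta)$ crosses $e$ only once, at the start,
so $h^r_\#(\eta)=e\xi$ for some $\xi$.

In case (b), write $\rho=e\,w^p\bar e'$, where $e$ and $e'$ have suffix
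$w^m$, and use \eqref{e:comb} for the edge $e$. If $r\ge|p|$, then $\xi$
lies in $\bigcup_{j\ge0}Y_j$. Thus $h^l(\xi)$ lies in the $Y_j$ with
$j\ge lm$. On the other hand, $h^l(e)$ lies in $e$ and the $Y_j$ with
$j<lm$, and $h^s(\rho)$ lies in $e$, $e'$ and the $Y_j$ with $j<|p|+sm$.
Both assertions follow.

In case (c) we claim that $e\xi$ is legal for large $r$. This is clear if
$\eta$ is legal. If it is not, then $\rho=\eta\zeta$ with $\zeta$ legal and
$\ell(\zeta)>0$, so for large $r$
\[
 \ell(e\xi)\ge\lambda^r\ell(\zeta)-\ell(\rho)>\ell(\rho).
\]
Now $e\xi\subset h^r(\rho)$. If $e\xi$ had an illegal turn, Lemma
\ref{l:count} would place all of its top edges in $h^r_\#(\rho)=\rho$,
contrary to this inequality. This proves the claim.

By (T1), \eqref{e:legal} and Lemma \ref{l:cut}(3) applied to $\bar e$, we
have $e\xi=e\odot\xi$. So every point of $h^l(\xi)$ is at $\ell$-distance
at least $\lambda^l\ell(e)$ from the initial vertex of $\rho$, whereas
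every point of $h^s(\rho)$ is within $\lambda^s\ell(\rho)$ of it. It
suffices to have $\lambda^r\ell(e)>\ell(\rho)$.
\end{proof}

Let $\cE$ be the set of all \gep s and \pep s. An \emph{$r$-successor} of
an edge-path $\sigma$ is an h-indivisible sub edge-path of
$f^r_\#(\sigma)$.

\begin{proposition}\label{p:gep}
If $r$ is sufficiently large, then only finitely many paths outside $\cE$
are $r$-successors of paths in $\cE$.
\end{proposition}

\begin{proof}
There are only finitely many triples $(E,E',\tau)$ as in the definition of
a \gep, so we may fix one, together with its exponents $a<b$. By symmetry
we may ignore the reversed paths. Take $r$ so large that Lemma
\ref{l:nibble} holds for $\rho=\bar\tau$ and each of its initial sub
edge-paths.

The image of a \gep\ $E\bar\tau^p\bar E'$ is a \gep\ of the same form. Its
sub edge-paths that contain the first edge are in $\cE$. By
\eqref{e:linear}, any other h-indivisible subpath is $\bar E'$ or lies in a
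copy of $\bar\tau$.

A \pep\ has the form $E\bar\tau^p\eta$, with $\eta$ an initial sub
edge-path of $\bar\tau$. Only finitely many have $p<2ra$, so suppose that
$p\ge2ra$. Then
\[
 f^r_\#(E\bar\tau^p\eta)=E\bar\tau^{p-ra}\eta'\xi ,
\]
with $\eta'$ and $\xi$ as in Lemma \ref{l:nibble}. We claim that this path
has a cut just before $\xi$.

Lift the path to $T$. Let $\rho_0,\rho_1,\dots$ be the consecutive lifts of
$\bar\tau$ that follow $E$, and let $h$ be the lift of $f$ that fixes their
endpoints. Then $\eta'\subset\rho_q$ and $\xi\subset Y(\rho_q)$, where
$q=p-ra\ge ra$. By Lemmas \ref{l:trace} and \ref{l:nibble}, no edge of
$\bar\tau^q\eta'$ collides with an edge of $\xi$. As for $E$, its image
advances by $a$ of the $\rho_j$ at each step: $h^l(E)$ consists of a lift
of $E$ and the subtrees $h^{\,l-1-\lfloor j/a\rfloor}(\rho_j)$ for
$0\le j<la$. Only the one with $j=q$ could share an edge with $h^l(\xi)$.
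Its exponent is less than $l-r$, so by Lemma \ref{l:nibble} it does not.
This proves the claim.

Each $r$-successor of our \pep\ is therefore an initial subpath of
$E\bar\tau^q\eta'$, and so a \pep, or else lies in a copy of $\bar\tau$ or
in $\xi$. The path $\xi$ does not depend on $p$.
\end{proof}

\section{Paths that grow without splitting}\label{s:grow}

This section contains the main argument. We begin by showing that every
path in the appropriate subgraph is carried along the ray of a parabolic
edge at the same rate.

\subsection{The ray of a parabolic edge}
Let $E$ be a parabolic edge whose suffix $u$ is non-trivial and has weight
$t$. By Lemma \ref{l:suffix}, $H_t$ is not a zero stratum, and we use the
notation of Subsection \ref{ss:count} for it. Lift $E$ to $T$, let $h$ fix
its initial vertex $o$, and let $x_0$ be its terminal vertex. Put
$x_j=h^j(x_0)$ and $u_j=[x_j,x_{j+1}]$. Then $Eu_0u_1\cdots$ is a geodesic
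ray, and every $u_j$ contains a top edge.

Parametrize the ray by $[-1,\infty)$ so that $x_j$ has parameter $j$. The
\emph{level} $\lev(y)$ of a point $y\in T$ is the parameter of the nearest
point of the ray. Note that
\begin{equation}\label{e:flat}
 \text{the level varies by less than $2$ on a subtree with no top edge.}
\end{equation}
Writing $U_j=h^j(u_0)$ for the untightened images of the suffix, we have
\begin{equation}\label{e:U}
 h^k(E)=E\cup U_0\cup\cdots\cup U_{k-1}.
\end{equation}

\begin{lemma}\label{l:ray}
Let $\gamma$ be an edge-path of weight at most $t$ that starts at $x_0$.
There is a constant $c$ such that, for all $k\ge0$, every point of
$h^k(\gamma)$ has level between $k-c$ and $k+c$.
\end{lemma}

\begin{proof}
If $e$ is an edge of $\gamma$, then all top edges of $h^k(e)$ lie on the
geodesic joining the images of its endpoints, by \eqref{e:legal}. In view
of \eqref{e:flat}, it is enough to consider the images of a single vertex
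$y$ of $\gamma$. Put $\delta=[x_0,y]$.

For the lower bound, apply Lemma \ref{l:basic} to $E\delta$. The tightened
images of this path have only one edge outside $G_t$, whereas an
exceptional path with $E$ or $\bar E$ at one end has two. Hence some
$h^m_\#(E\delta)$ splits at the end of $E$. Then $h^{m+k}_\#(E\delta)$
begins with $Eu_0\cdots u_{k-1}$, so $\lev(h^{m+k}(y))\ge k$ for all $k$.

For the upper bound, suppose that $\lev(h^k(y))\ge k+m$ for a positive
integer $m$. Then $h^k_\#(\delta)$ contains $u_k\cdots u_{k+m-1}$. If no
$u_j$ is legal, then $m\le\iota(\delta)$ by Lemma \ref{l:count}. If some
$u_j$ is legal, then there is $\varepsilon>0$ with
$\ell(u_j)\ge\varepsilon\lambda^j$ for all $j$, and so
$m\varepsilon\lambda^k\le\lambda^k\ell(\delta)$. In both cases $m$ is
bounded independently of $k$.
\end{proof}

\subsection{Growing sequences}

\begin{theorem}\label{t:grow}
Let $\sigma_0,\sigma_1,\dots$ be h-indivisible edge-paths such that
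$\sigma_{n+1}$ is a subpath of $f_\#(\sigma_n)$ and $|\sigma_n|\to\infty$.
Then $\sigma_n$ is a \gep\ for all large $n$.
\end{theorem}

\begin{proof}
We shall freely discard initial terms and renumber. Say that the sequence
has \emph{type $t$} if for all large $n$
\[
 \sigma_n=E\,\gamma_n\,\bar E',
\]
where $\gamma_n$ has weight at most $t$, and each of the \emph{caps} $E,E'$
is either always absent or else is a parabolic edge, independent of $n$,
that lies outside $G_t$ and whose suffix has weight at most $t$. The
sequence has type $\omega$, with no caps. It does not have type $0$, since
the lengths are unbounded. Let $t$ be its least type. Given a lift $h$, we
lift the paths so that $\sigma_{n+1}\subset h_\#(\sigma_n)$. Then
$\sigma_{n+k}\subset h^k(\sigma_n)$.

\smallskip
\noindent{\bf Case 1:} \emph{No cap has a suffix of weight $t$.}

The images of the caps contain no edge of weight $t$, so every such edge of
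$\gamma_{n+k}$ is crossed by $h^k(\gamma_n)$. By the minimality of $t$,
every $\gamma_n$ has weight $t$ and $H_t$ is not a zero stratum. By Lemma
\ref{l:count}, $\iota(\gamma_n)$ is non-increasing, so we may assume that
it is constant. The same lemma now puts every top edge of $\gamma_{n+k}$,
and hence every illegal turn, in $h^k_\#(\gamma_n)$. Thus $\gamma_n$ is
stable.

By Lemmas \ref{l:persist}(1) and \ref{l:cut}(3), the initial vertex of a
persistent edge of $\gamma_n$ is a cut of $\sigma_n$. It is therefore an
endpoint of $\sigma_n$. If $H_t$ is exponential, Lemma \ref{l:persist}(3)
bounds $|\gamma_n|$, a contradiction. If $H_t$ is parabolic, then by Lemma
\ref{l:persist}(2) a top edge can occur in $\sigma_n$ only as an initial
$E_t$ or a terminal $\bar E_t$. Once either of these is absent it remains
absent. Regarding those that survive as caps, we see that the sequence has
type $t-1$, which is again a contradiction.

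\smallskip
\noindent{\bf Case 2:} \emph{Some cap has a suffix of weight $t$.}

Reversing all the paths if necessary, we assume that this cap is $E$, and
we adopt the notation of the previous subsection. Every $\sigma_n$ begins
with the same lift of $E$; write $\sigma_n=E\mu_n$.

\smallskip
\noindent{\bf Claim:} \emph{Either the $\sigma_n$ are eventually \gep s,
or, after renumbering, there is a constant $c$ such that}
\begin{equation}\label{e:ahead}
 \lev\ge k-c\quad\text{on }h^k(\mu_0),\text{ for all }k\ge0 .
\end{equation}

Lemma \ref{l:ray} gives such an estimate on each $\gamma_n$, so only the
cap $E'$ is in question. If its suffix has weight less than $t$, then its
images contain no top edge, and \eqref{e:ahead} follows from
\eqref{e:flat}.

Suppose that its suffix has weight $t$. As both caps survive,
$\sigma_n=h^n_\#(\sigma_0)$. The path $\sigma_0$ is basic, so by Lemma
\ref{l:basic} some $\sigma_n$ has a splitting in which one piece is a cap,
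or is an exceptional path containing a cap. Both end edges of such an
exceptional piece lie outside $G_t$, so the piece is all of $\sigma_n$. In
that event \eqref{e:exc} applies. Since the lengths are unbounded,
$a\ne b$, and the exponent $p$ eventually has the sign of $a-b$. By
\eqref{e:linear}, the $\sigma_n$ are then \gep s.

So we may assume that $\sigma_0$ splits at a vertex $q$ of $\gamma_0$. Then
$q_n=h^n(q)$ lies on $\sigma_n$. Let $E'_n$ be the lift of $E'$ at the end
of $\sigma_n$, and let $\lev'_n$ be the level function of its ray. Lemma
\ref{l:ray} and \eqref{e:U}, applied to $E'$ and transported by deck
transformations, give a constant $c'\ge0$ such that for all $n\ge m$
\[
 \lev'_n(q_n)\ge n-c',\qquad
 \lev'_n\le n-m+c'\quad\text{on }h^{n-m}(E'_m).
\]
Fix $m>2c'$. The subtree $h^{n-m}(E'_m)$ contains the terminal vertex of
$\sigma_n$ and misses $q_n$, so $q_n$ separates it from $o$. On this
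subtree we therefore have $\lev\ge\lev(q_n)$, and $\lev(q_n)-n$ is bounded
below by Lemma \ref{l:ray}. Starting the sequence at $\sigma_m$, we obtain
\eqref{e:ahead}. This proves the Claim.

\smallskip
It remains to show that \eqref{e:ahead} is impossible. Using Lemma
\ref{l:ray}, take $c$ to be a positive integer so large that, in addition,
\begin{equation}\label{e:slab}
 j-c\le\lev\le j+c\quad\text{on }U_j,\text{ for all }j\ge0 .
\end{equation}
Put $d=2c+1$. Choose $N\geq1$ so large that $W=u_N\cdots u_{N+2d}$ and its
middle term $u_{N+d}$ are both stable. By Lemma \ref{l:persist}, $u_{N+d}$
has a persistent edge $e$. This edge is also persistent in $W$, so
$h^k(W)$ crosses $e_k$ exactly once. Note that $e_k$ lies in $u_{N+d+k}$.

Let $M=N+2d+1$ be the level of the end of $W$. By \eqref{e:U},
\[
 \sigma_n\subset E\cup U_0\cup\cdots\cup U_{n-1}\cup h^n(\mu_0).
\]
For $n\ge M+c$, the part of this subtree below level $M$ lies in the fixed
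finite subtree $E\cup U_0\cup\cdots\cup U_{M+c}$. Since
$|\sigma_n|\to\infty$, we can choose $n\ge M+c$ so that $\sigma_n$ reaches
level $M$. Then
\[
 \sigma_n=(Eu_0\cdots u_{N-1})\,W\,\theta ,
\]
where $\lev\ge M$ on $\theta$. The $h^k$-image of the first term lies in
$h^{N+k}(E)$, so by \eqref{e:U} and \eqref{e:slab} its levels are less than
$N+k+c<N+d+k$. Each point of $\theta$ lies in $h^n(\mu_0)$ or in some $U_j$
with $j\ge M-c$. By \eqref{e:ahead} and \eqref{e:slab}, the levels on
$h^k(\theta)$ are therefore at least $M+k-2c=N+d+k+2$.

Thus neither of these two images crosses $e_k$, and $h^k(\sigma_n)$ crosses
it exactly once. By Lemma \ref{l:cut}(3), $\sigma_n$ has a cut in
$u_{N+d}$. This contradicts the h-indivisibility of $\sigma_n$.
\end{proof}

\section{Proof of the Beaded Decomposition Theorem}\label{s:proof}

\begin{proof}[Proof of Theorem A]
Let $r$ be as in Proposition \ref{p:gep}. Let $\mathcal B$ be the finite
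set of paths outside $\cE$ that are edges or are $r$-successors of paths in
$\cE$.

By Lemma \ref{l:cut}(2) and induction, every h-indivisible
$r$-monochromatic path $\sigma$ is reached from an edge by a finite chain
of $r$-successors. If $\sigma\notin\cE$, delete the terms of this chain up
to and including the last one in $\cE$, if there is one. What remains is a
chain that starts in $\mathcal B$, ends at $\sigma$ and avoids $\cE$.

Suppose that there are infinitely many such $\sigma$. The set $\mathcal B$
is finite, and each path has finitely many $r$-successors. K\"onig's lemma,
applied to the shortest such chains, gives an infinite chain of
$r$-successors whose terms are distinct and lie outside $\cE$. Being
distinct, the terms have lengths tending to infinity.

By Lemma \ref{l:cut}(2), working backwards from each term to its
predecessor, we can insert $r-1$ paths between consecutive terms so as to
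obtain a chain of $1$-successors. The lengths still tend to infinity,
because $f_\#$ multiplies length by at most $\max_E|f(E)|$. By Theorem
\ref{t:grow}, all but finitely many terms are \gep s. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of the Beaded Decomposition Theorem]
By \cite[Theorem 5.1.5]{BFH}, some $\phi^k$ with $k\ge1$ is represented by
an improved relative train track map $f$. Choose $r$ as in Theorem A, and
let $J\ge1$ bound the lengths of the finitely many h-indivisible
$r$-monochromatic paths outside $\cE$.

An $r$-monochromatic path is the hard concatenation of its factors. Each
factor is h-indivisible and $r$-monochromatic, and hence also
$1$-monochromatic. So each factor is a \gep, a \pep\ or a $(J,f)$-atom, and
the path is $(J,f)$-beaded.
\end{proof}

\end{document}
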